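\documentclass[aps,twocolumn,prd,nofootinbib,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\gev}{{\rm GeV}}
\newcommand{\cm}{{\rm cm}}
\newcommand{\Hy}{{\rm H}}
\newcommand{\He}{{\rm He}}
\newcommand{\Ox}{{\rm O}}

\begin{document}

\title{Closing the windows on Isospin-Violating Dark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that dark matter with arbitrary spin-independent couplings $f_p$ and $f_n$ to protons and neutrons feels the same drag in the early Universe, to within 8\%, as a particle of shifted mass that scatters only on hydrogen. For neutron-only couplings the drag rates agree exactly. Lyman-$\alpha$ forest limits therefore extend to every $f_n/f_p$. For masses of $0.1$--$10$~GeV they give $\sigma_{\chi n}<2.5\times10^{-28}~\cm^2$ if $f_p=0$, more than two orders of magnitude below the CMB limit, and $\sigma_{\chi p}<6\times10^{-29}~\cm^2$ if $f_n=f_p$. Combining these limits with analytic lower bounds on the CRESST and XQC event rates, we find that no ratio $f_n/f_p$ leaves a window at large cross section for masses of $0.4$--$10$~GeV. Between $0.1$ and $0.4$~GeV, the overburden of a surface detector is at most $1.3$ mean free paths thick.
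\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A direct detection experiment excludes a band of cross sections, whose ceiling is set by the scattering of dark matter (DM) in the material above the detector~\cite{Starkman,Emken,Hooper,Cappiello,Xing}. Kumar, Marfatia and Song~\cite{KMS} studied how these bands move for isospin-violating dark matter (IVDM)~\cite{Feng} with $0.1~\gev<m_\chi<10~\gev$. They combined CRESST, XQC and cosmic microwave background (CMB) data at several coupling ratios, and found three windows. One lies at $m_\chi\lesssim0.3$~GeV for $f_n=f_p$, one at $m_\chi\gtrsim6$~GeV for $f_n=-f_p$, and one above the XQC band for $f_p=0$. They remarked that small-scale structure may be more constraining than the CMB.

Existing cosmological limits address particular couplings. The Lyman-$\alpha$ forest~\cite{Rogers} and Milky Way satellites~\cite{Nadler} reach $\sigma_{\chi p}\sim10^{-28}~\cm^2$, but these analyses include only hydrogen and say nothing as $f_p\to0$. Helium has been included in less sensitive analyses of the CMB and of older forest data~\cite{Chen,Dvorkin,Gluscevic,Xu}. In the work closest to ours, Boddy, Krnjaic and Moltner~\cite{BKM} derived CMB limits for neutron-only, proton-only and equal couplings. It is known that helium multiplies the drag rate by a constant if the DM stays at the baryon temperature~\cite{Dvorkin,BKM}. Light DM, however, cools below that temperature before the drag ends, at a rate that depends on the target.

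In this work we account for the cooling and reduce every IVDM model to a hydrogen-only model, with a bounded error. To our knowledge, this gives the first small-scale structure limits for general $f_n/f_p$. We then show that these limits, XQC and the CRESST surface run leave no gap at any ratio. All numbers below follow from published inputs and closed-form expressions.

In Section~\ref{sec:int} we bound the optical depth of the overburden. In Section~\ref{sec:drag} we derive the reduction to hydrogen. We apply both results to data in Section~\ref{sec:exp}, and summarize in Section~\ref{sec:concl}.

\section{Isospin Violation and the Overburden}
\label{sec:int}

We work in the framework of Ref.~\cite{KMS}. The particle $\chi$ makes up all of the DM, form factors are set to unity, and the cross section on a nucleus $j$ of mass $m_j$ is
\begin{equation}
\sigma_j=\sigma_0\frac{\mu_j^2}{\mu_\Hy^2}\left[Z_jf_p+(A_j-Z_j)f_n\right]^2 .
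\label{eq:sigma}
\end{equation}
Here $\mu_j$ is the $\chi$-nucleus reduced mass, $\sigma_{\chi p}=\sigma_0f_p^2$ and $\sigma_{\chi n}=\sigma_0f_n^2$.

Air consists mostly of nuclei with $A=2Z$, together with some $^{40}$Ar. We use the amplitudes on these two kinds of target as coordinates,
\begin{equation}
s=c\,(f_p+f_n),\qquad d=c\,(4.5f_p+5.5f_n),
\end{equation}
where $c^2=N_A\sigma_0\mu_\Ox^2/\mu_\Hy^2$ is expressed in $\cm^2$/mol and $N_A$ is Avogadro's constant. Then
\begin{equation}
N_A\sigma_j=q_j\,(\alpha_js+D_jd)^2 ,
\label{eq:sd}
\end{equation}
with $D_j=A_j-2Z_j$, $\alpha_j=A_j-Z_j-5.5D_j$ and $q_j=\mu_j^2/\mu_\Ox^2$. For $A_j\le16$ we have $q_j\le1$. For heavier nuclei $q_j$ exceeds 1 and increases with $m_\chi$, but stays below $2.1$ if $A_j\le65$ and $m_\chi\le10$~GeV.

We model the overburden of the CRESST surface run~\cite{CRESST} by plane layers with natural isotopic abundances. They contain $1000~{\rm g}/\cm^2$ of dry air (75.5\% N, 23.2\% O and 1.3\% Ar by mass), $2~{\rm g}/\cm^2$ of water vapor, $0.9~{\rm g}/\cm^2$ of copper and $70~{\rm g}/\cm^2$ of concrete. For concrete we adopt 50\% O, 30\% Si, 13\% Ca, 4\% Al, 2\% Fe and 1\% H. The vertical optical depth is $\tau=\sum_jC_jN_A\sigma_j$, where $C_j$ is the column density in mol/$\cm^2$. It has three parts.

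The nuclei $^{14}$N, $^{16}$O, $^{28}$Si and $^{40}$Ca have $D_j=0$ and $C_j=53.7$, $16.8$, $0.69$ and $0.22$. They contribute at most $4175\,s^2$. Argon has $\alpha_j=0$ and $C_j=0.325$, and contributes at most $11\,d^2$. The remainder consists of H ($0.92$), $^{15}$N ($0.20$), Al ($0.10$), $^{29}$Si ($0.035$), $^{18}$O ($0.034$), Fe ($0.025$), $^{30}$Si ($0.023$), Cu ($0.014$) and rarer isotopes. For these, $\sum C_jq_j\alpha_j^2<60$ and $\sum C_jq_jD_j^2<4$, so they contribute at most $120\,s^2+8\,d^2$. Hence, for all couplings and all $m_\chi\le10$~GeV,
\begin{equation}
\tau\le\tau_+\equiv4300\,s^2+19\,d^2 .
\label{eq:tau}
\end{equation}
At fixed mass and coupling ratio, $\tau_+$ is a positive multiple of $\sigma_0$. We will express each constraint as a range of $\tau_+$ that is excluded for every ratio.

\section{Cosmological drag: two targets}
\label{sec:drag}

Scattering on a species $B=\Hy,\He$ with mass fraction $Y_B$ drags the DM toward the baryon velocity at the rate~\cite{Dvorkin,BKM}
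\begin{equation}
R_B=\mathcal N\frac{a\rho_bY_B\sigma_B}{m_\chi+m_B}
\left(\frac{T_b}{m_B}+\frac{T_\chi}{m_\chi}\right)^{1/2},
\label{eq:RB}
\end{equation}
where $a$ is the scale factor, $\rho_b$ and $T_b$ are the baryon density and temperature, and $\mathcal N=8\sqrt2/(3\sqrt\pi)$. The DM velocity divergence and temperature evolve in conformal time according to
\begin{align}
\dot\theta_\chi&=-\frac{\dot a}{a}\theta_\chi+c_\chi^2k^2\delta_\chi+R\,(\theta_b-\theta_\chi),
\label{eq:euler}\\
\dot T_\chi&=-2\frac{\dot a}{a}T_\chi+2\sum_Bw_BR_B\,(T_b-T_\chi),
\label{eq:temp}
\end{align}
with $R=R_\Hy+R_\He$ and $w_B=m_\chi/(m_\chi+m_B)$. We take $Y_\He=0.245$ and define $\lambda=m_\He/m_\Hy=3.97$.

Near the limits of interest the DM decouples at $z\sim10^7$. The photons hold $T_b\propto1/a$ until long after this. The linear perturbations therefore depend on the DM mass and couplings only through the function $R(a)$ and the sound speed $c_\chi$. The latter is unimportant here. Even for a mass of 10~MeV, $c_\chi\lesssim0.02$ at decoupling and the comoving sound horizon is $r_s\lesssim7$~kpc. Its effect is of order $(kr_s)^2\lesssim2\%$ at the wavenumbers $k\lesssim20~{\rm Mpc}^{-1}$ measured in the forest. We neglect it, so that models with the same $R(a)$ have the same matter power spectrum.

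\textit{\textbf{Helium alone.}} If $m_\chi$ and $m_B$ are divided by a common factor $\lambda$, then $w_B$ is unchanged and $R_B$ at given temperatures is multiplied by $\lambda^{3/2}$. This factor can be absorbed into $Y_B\sigma_B$. A helium-only model $(m_\chi,\sigma_\He)$ thus has exactly the same $T_\chi(a)$ and $R(a)$ as the hydrogen-only model with
\begin{equation}
\bar m=\frac{m_\chi}{\lambda},\qquad
\bar\sigma=\frac{Y_\He}{Y_\Hy}\,\frac{\sigma_\He}{\lambda^{3/2}} .
\end{equation}
Every small-scale structure limit on hydrogen scattering is therefore also a limit on helium scattering,
\begin{equation}
\sigma_\He^{\rm lim}(m_\chi)=24.4\,\sigma_\Hy^{\rm lim}(m_\chi/3.97).
\label{eq:dual}
\end{equation}
For cross sections proportional to $v^n$ with $n>0$, the exponent in Eq.~\eqref{eq:RB} is $(n+1)/2$. The drag rates then agree in the same way, with $\lambda^{(n+3)/2}$ in place of $\lambda^{3/2}$.

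\textit{\textbf{Hydrogen and helium together.}} Define
\begin{equation}
G_B=\frac{Y_B}{Y_\Hy}\frac{\sigma_B}{(m_\chi+m_B)\sqrt{\mu_B}},\qquad G=G_\Hy+G_\He .
\end{equation}
Let $\langle\cdots\rangle$ denote the average over the two targets with weights $G_B/G$, and let $\bar w=\langle w\rangle$. We compare the IVDM model with the hydrogen-only model that has the same $G$ and has $w_\Hy=\bar w$. Its parameters are
\begin{equation}
\bar m=\frac{m_\Hy\bar w}{1-\bar w},\qquad
\bar\sigma=G\,(\bar m+m_\Hy)\sqrt{m_\Hy\bar w},
\label{eq:image}
\end{equation}
so that $m_\chi/\lambda\le\bar m\le m_\chi$. Both models start with $T_\chi=T_b$ at an early time $a_i$, after electron-positron annihilation, when they are tightly coupled. We now show that their drag rates $R$ and $\bar R$ satisfy
\begin{equation}
0.94<\sqrt{\frac89}\le\frac{R(a)}{\bar R(a)}\le\left(\frac54\right)^{1/3}<1.08
\label{eq:main}
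\end{equation}
for every mass and all couplings, as long as $T_b\propto 1/a$.

Set $t=T_\chi/T_b$ and $r(w,t)=\sqrt{t+w(1-t)}$. Equations~\eqref{eq:RB} and \eqref{eq:temp} become
\begin{align}
\frac{R}{aH}&=\gamma(a)\,G\,\langle r(w,t)\rangle,\\
\frac{dt}{d\ln a}&=-t+2\gamma(a)\,G\,\langle w\,r(w,t)\rangle\,(1-t),
\label{eq:t}
\end{align}
where $H$ is the Hubble rate and $\gamma=\mathcal NY_\Hy\rho_b\sqrt{T_b}/H$. The solution stays in $0<t\le1$. The product $a^{3/2}\gamma\propto1/(a^2H)$ is nonincreasing in a universe of radiation, matter and vacuum energy.

We need Kantorovich's inequality. If $0<u_0\le u\le\kappa u_0$, then $\langle(u-u_0)(\kappa u_0-u)\rangle\ge0$, and so
\begin{equation}
\langle u^2\rangle\le(1+\kappa)u_0\langle u\rangle-\kappa u_0^2\le\frac{(1+\kappa)^2}{4\kappa}\langle u\rangle^2 .
\end{equation}
Since $1\le w_\Hy/w_\He\le\lambda<4$, this applies to $w$ with $\kappa=4$ and to $r$ with $\kappa=2$. Also $\langle r^2\rangle=r(\bar w,t)^2$, because $r^2$ is linear in $w$. At fixed $t$ we therefore have
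\begin{equation}
\sqrt{8/9}\;r(\bar w,t)\le\langle r\rangle\le r(\bar w,t).
\label{eq:ineq1}
\end{equation}
The heating term obeys
\begin{equation}
\bar w\,r(\bar w,t)\le\langle wr\rangle\le\tfrac54\,\bar w\,r(\bar w,t).
\label{eq:ineq2}
\end{equation}
The left inequality is Jensen's, since
$\partial_w^2(wr)=(1-t)[4r^2-w(1-t)]/(4r^3)\ge0$. The right one follows from
\begin{align}
\langle wr\rangle^2\le\bar w\langle wr^2\rangle
&=\bar w\left[t\bar w+(1-t)\langle w^2\rangle\right]\nonumber\\
&\le\tfrac{25}{16}\,\bar w^2r(\bar w,t)^2 .
\end{align}

Let $\bar t(a)$ solve Eq.~\eqref{eq:t} for the hydrogen-only model. By Eq.~\eqref{eq:ineq2}, the mixture heats the DM at least as fast at any given $t$. The comparison theorem for first-order equations then gives $t\ge\bar t$. Since $r$ increases with $t$, Eq.~\eqref{eq:ineq1} yields the lower bound in Eq.~\eqref{eq:main}.

For the upper bound, put $b=(5/4)^{2/3}$ and extend $\bar t$ by $\bar t=1$ for $a<a_i$. For $a\le ba_i$, the delayed function $\bar t(a/b)$ equals 1 and so bounds $t$ from above. Afterwards it solves the hydrogen-only equation with $\gamma(a)$ replaced by $\gamma(a/b)\ge\frac54\gamma(a)$. By Eq.~\eqref{eq:ineq2} it continues to bound $t$ from above. Equation~\eqref{eq:t} also shows that $a\bar t(a)$ is nondecreasing. Hence
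\begin{equation}
t(a)\le\bar t(a/b)\le b\,\bar t(a).
\end{equation}
Writing $r^2=w+(1-w)t$, we obtain $\langle r(w,t)\rangle\le r(\bar w,t)\le\sqrt b\,r(\bar w,\bar t)$. This completes the proof of Eq.~\eqref{eq:main}.

The same comparison argument shows that $\bar R(a)$ increases with both $G$ and $\bar w$, because the heating term and $r$ do. We use this to apply limits that are tabulated at only a few masses.

\section{Experimental Constraints}
\label{sec:exp}

\textit{\textbf{Lyman-$\alpha$ forest.}} Table~I of Ref.~\cite{Rogers} gives the 95\% credible limits $\log_{10}(\sigma_\Hy/\cm^2)<-28.78$, $-27.91$ and $-26.28$ at masses of 10~MeV, 1~GeV and 100~GeV. Equation~\eqref{eq:dual} converts these directly to the case $f_p=0$. For example, at $m_\chi=3.97$~GeV it gives $\sigma_\He<3.0\times10^{-27}~\cm^2$, or $\sigma_{\chi n}<1.2\times10^{-28}~\cm^2$.

For general masses and couplings we make one physical assumption: a model is excluded if its drag rate is at all times at least that of an excluded model. If the full limit curve of Ref.~\cite{Rogers} is evaluated at $\bar m$, this assumption only has to cover the small mismatch in Eq.~\eqref{eq:main}. Here we use the next lower tabulated mass instead. The three limits above correspond to $G<1.76$, $0.912$ and $0.539$ in units of $10^{-28}~\cm^2\,\gev^{-3/2}$. They decrease with mass, as the assumption requires. Using $\bar m\ge m_\chi/\lambda$ and multiplying by $\sqrt{9/8}$, we find $G<G_*$, where in the same units
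\begin{equation}
G_*=\begin{cases}1.9,&0.04~\gev\le m_\chi<4~\gev,\\0.97,&m_\chi\ge4~\gev .\end{cases}
\end{equation}
With Eq.~\eqref{eq:sigma}, this reads
\begin{equation}
\sigma_0\left[f_p^2+K(f_p+f_n)^2\right]<\sigma_* ,
\label{eq:ellipse}
\end{equation}
where
\begin{align}
\sigma_*&=G_*\,(m_\chi+m_\Hy)\sqrt{\mu_\Hy},\\
K&=\frac{4Y_\He}{\lambda Y_\Hy}\left(\frac{\mu_\He}{\mu_\Hy}\right)^{5/2}.
\end{align}
The allowed region is an ellipse, so no coupling ratio escapes. The coefficient $K$ rises from $0.33$ for light DM to $10.3$ for heavy DM, consistent with the limiting drag ratios in Ref.~\cite{BKM}.

\begin{table}[t]
\caption{Upper limits from Eq.~\eqref{eq:ellipse}, in units of $10^{-28}~\cm^2$. The value $\sigma_*$ bounds $\sigma_{\chi p}$ for every $f_n/f_p$. The last row bounds the optical depth through Eq.~\eqref{eq:tauL}.}
\label{tab:limits}
\begin{ruledtabular}
\begin{tabular}{lccccc}
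$m_\chi$ [GeV]&0.1&0.3&1&4&10\\ \hline
$K$&0.394&0.539&1.11&3.35&5.82\\
$\sigma_*$&0.59&1.12&2.56&4.18&9.83\\
$\sigma_{\chi n}$ ($f_p=0$)&1.5&2.1&2.3&1.2&1.7\\
$\sigma_{\chi p}$ ($f_n=f_p$)&0.23&0.36&0.47&0.29&0.40\\ \hline
$\tau_L$&0.53&1.03&2.56&6.4&24.6
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:limits} lists the results. Throughout $0.1$--$10$~GeV we find $\sigma_{\chi n}<2.5\times10^{-28}~\cm^2$ for $f_p=0$. At 1~GeV the limit corresponds to $\sigma_\He<2.5\times10^{-27}~\cm^2$, whereas the CMB limits of Ref.~\cite{BKM} are of order a barn. For $f_n=f_p$ we find $\sigma_{\chi p}<6\times10^{-29}~\cm^2$ over the same range, and at 10~GeV the limit is more than ten times stronger than that from hydrogen alone. Satellite counts provide independent support. The limit $\sigma_\Hy<8.8\times10^{-29}~\cm^2$ at 100~MeV~\cite{Nadler} gives Eq.~\eqref{eq:ellipse} with $G_*=3.0$ for $m_\chi\ge0.4$~GeV.

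To bound the overburden, write $p=cf_p$, so that $d=5.5s-p$. The Cauchy-Schwarz inequality gives $d^2\le(30.25/K+1)(p^2+Ks^2)$. Equations~\eqref{eq:tau} and \eqref{eq:ellipse} then imply
\begin{equation}
\tau_+<\tau_L\equiv N_A\sigma_*\frac{\mu_\Ox^2}{\mu_\Hy^2}\left(\frac{4875}{K}+19\right).
\label{eq:tauL}
\end{equation}
At fixed $G_*$, each term is proportional to $(m_\chi+m_B)\mu_\Ox^{1/2}(\mu_\Ox/\mu_B)^{3/2}$ with $B=\He$ or $\Hy$, and so increases with $m_\chi$. We have $\tau_L=1.24$ at $0.4$~GeV and $\tau_L=12.5$ just below 4~GeV. With Table~\ref{tab:limits}, it follows that for every coupling ratio
\begin{equation}
\tau_+<\begin{cases}1.3,&0.1~\gev\le m_\chi\le0.4~\gev,\\2.6,&0.4~\gev\le m_\chi\le1~\gev,\\25,&1~\gev\le m_\chi\le10~\gev .\end{cases}
\label{eq:step1}
\end{equation}

\textit{\textbf{Lower bounds on event rates.}} Following Hooper and McDermott~\cite{Hooper}, we count only particles that arrive without scattering. Scattered particles can only add events, so no propagation model is needed. We use a truncated Maxwellian halo with $\rho_\chi=0.3~\gev/\cm^3$, $v_0=220$~km/s, $v_\oplus=232$~km/s and $v_{\rm esc}=544$~km/s, and write $x=v/v_0$ for each speed.

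The DM wind arrives from above the horizon in both experiments. Its mean declination is about $48^\circ$, so it does not set at Munich. For XQC, this follows from the zenith direction and detector velocity given in Refs.~\cite{Zaharijas,Erickcek}.

A particle of speed $xv_0$ produces recoils distributed uniformly below $x^2E_j$, where $E_j=2\mu_j^2v_0^2/m_j$. For $n_j$ moles of target and live time $\Delta t$, the number of recoils between $E_a$ and $E_b$ obeys
\begin{equation}
N\ge\frac{\rho_\chi v_0\Delta t}{m_\chi}\,P\sum_jn_jN_A\sigma_jJ_j,\quad
J_j=\int_{E_a/E_j}^{E_b/E_j}\!h(y)\,dy .
\label{eq:N}
\end{equation}
Here $Ph(y)$ is any lower bound on $v_0\int_{x^2>y}d^3v\,f/v$, with $f$ the velocity distribution at the detector.

Consider first CRESST. Let $\psi$ be the angle between the arrival direction and $\vec v_\oplus$. The halo distribution is at least
\begin{equation}
\frac{1}{\pi^{3/2}v_0^3}\left[e^{-x^2-x_\oplus^2+2xx_\oplus\cos\psi}-e^{-x_{\rm esc}^2}\right]_+ ,
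\end{equation}
where $[\,\cdot\,]_+$ is the positive part. This expression is convex and nondecreasing in $\cos\psi$. At any zenith angle $\vartheta<90^\circ$, the azimuthal average of $\cos\psi$ is nonnegative. By Jensen's inequality we may therefore set $\cos\psi=0$. Including the survival probability $e^{-\tau/\cos\vartheta}$ and using $x_{\rm esc}^2-x_\oplus^2>5$, we can take
\begin{equation}
P=\frac{e^{-x_\oplus^2}}{\sqrt\pi}\,\mathcal E(\tau_+),\quad
h(y)=\int_y^\infty\!\left[e^{-u}-e^{-5}\right]_+du .
\label{eq:hC}
\end{equation}
Here $\mathcal E(\tau)=\int_0^1e^{-\tau/u}du$ is the second exponential integral.

For XQC, reflection in the horizontal plane shows that at least half of the particles of each speed come from above. The residual atmosphere is negligible. We represent the rocket body by $10~{\rm g}/\cm^2$ of aluminum~\cite{MF17} along each line of sight, with optical depth $\tau_b$. The standard halo integral then allows us to take $P=e^{-\tau_b}/2$ and
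\begin{equation}
h(y)=\frac{1}{\sqrt\pi\,x_\oplus}\int_{\sqrt y-x_\oplus}^{\sqrt y+x_\oplus}\left[e^{-u^2}-e^{-x_{\rm esc}^2}\right]_+du .
\label{eq:hX}
\end{equation}

To cover a range of masses it suffices to evaluate $J_j/m_\chi$ at its two ends. The reason is that integrating a log-concave function over one variable preserves log-concavity~\cite{Prekopa}. The functions $h$ in Eqs.~\eqref{eq:hC} and \eqref{eq:hX} are thus log-concave in $y$ and in $\sqrt y$, respectively. Being nonincreasing, they are also log-concave in $\ln y$. It follows that $J_j$ is log-concave in $\ln E_j$, and hence in $\ln\mu_j$. The same is true of $1/m_\chi=1/\mu_j-1/m_j$. Their product therefore takes its minimum at an endpoint. The endpoint values are given in Table~\ref{tab:J}.

\begin{table*}[t]
\caption{Inputs to Eq.~\eqref{eq:N}. Pairs of numbers refer to the two ends of the mass range. The last column is rounded down.}
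\label{tab:J}
\begin{ruledtabular}
\begin{tabular}{llccccc}
Experiment&Target&$n_j$ [mol]&$E_a$--$E_b$ [eV]&$m_\chi$ [GeV]&$E_j$ [eV]&$J_j/m_\chi$ [GeV$^{-1}$]\\ \hline
CRESST&$^{16}$O&$1.438\times10^{-2}$&19.7--580&0.4, 10&11.0, 2589&0.25, 0.0184\\
CRESST&Al&$9.61\times10^{-3}$&19.7--580&0.4, 10&6.64, 2193&0.042, 0.0213\\
XQC&$^{28}$Si&$3.64\times10^{-5}$&36--128&1, 4&38.3, 497&0.67, 0.034\\
XQC&$^{28}$Si&$3.64\times10^{-5}$&1810--2505&4, 10&497, 2159&0.024, 0.016\\
XQC&Hg&$8.0\times10^{-7}$&36--128&1, 10&5.70, 519&0.021, 0.013
\end{tabular}
\end{ruledtabular}
\end{table*}

\textit{\textbf{XQC.}} The 34 calorimeters each had an area of $1~{\rm mm}^2$, with $0.96~\mu$m of HgTe on $14~\mu$m of silicon~\cite{Erickcek}. The live time was $100.7$~s. The binned spectrum of Ref.~\cite{Erickcek} has 15 events at 1810--2505~eV. It has 11 events at 36--128~eV, a range that was active for half of the live time. Without background subtraction, the 90\% CL Poisson limits are $21.3$ and $16.6$ events.

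The HgTe layer was included in the original isospin-conserving analysis~\cite{Erickcek}, but Ref.~\cite{KMS} rescaled the XQC region as for a silicon target. The difference is large at $f_n=-f_p$, where the rate is governed by the isotopic mean of $D_j^2$. This mean is $0.17$ for silicon and $1650$ for mercury, so $\sum n_jD_j^2$ is about 200 times larger for the mercury than for the silicon.

Mercury has the mean amplitude $g=40.6\,d-102.7\,s$, and its mean squared amplitude is at least $g^2$. The bound $J_j/m_\chi\ge0.013~\gev^{-1}$ holds for each of its isotopes. We use $q_j\ge1$, except that $q_{\rm Si}\ge1.2$ for $m_\chi\ge4$~GeV. The three XQC rows of Table~\ref{tab:J} then give
\begin{equation}
Ne^{\tau_b}\ge4.0\times10^4s^2,\quad 4.54\times10^4s^2,\quad 1.72\,g^2 ,
\end{equation}
respectively. For $1~\gev\le m_\chi\le10~\gev$, the data thus require
\begin{equation}
s^2e^{-\tau_b}<4.7\times10^{-4},\qquad g^2e^{-\tau_b}<9.7 .
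\end{equation}
From $d=(g+102.7s)/40.6$ we have $19d^2\le244\,s^2+0.0231\,g^2$. Hence $\tau_+e^{-\tau_b}<2.4$.

The rocket body has a column density of $0.371$~mol/$\cm^2$, and $q_{\rm Al}\le1.43$. By the Cauchy-Schwarz inequality,
\begin{align}
\tau_b&\le0.531\,(8.5s+d)^2\nonumber\\
&\le0.531\left(\frac{8.5^2}{4300}+\frac1{19}\right)\tau_+<0.037\,\tau_+ .
\end{align}
An allowed model must therefore have $\tau_+e^{-0.037\tau_+}<2.4$. This function has a single maximum, and equals $2.68$ at $\tau_+=3$ and $2.47$ at $\tau_+=100$. For every coupling ratio, XQC excludes
\begin{equation}
3\le\tau_+\le100\qquad(1~\gev\le m_\chi\le10~\gev).
\label{eq:step2}
\end{equation}

\textit{\textbf{CRESST surface run.}} A $0.49$~g sapphire crystal recorded 511 events between $19.7$ and 600~eV in $2.27$~hours~\cite{CRESST}. The 90\% CL limit is 542 events. The recoil spectrum is decreasing, so symmetric smearing across the threshold does not reduce the count. We stop at 580~eV, five resolution widths below the upper edge.

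Let $\ell=8.5s+d$ be the aluminum amplitude. Equations~\eqref{eq:N} and \eqref{eq:hC} and Table~\ref{tab:J} give
\begin{align}
N&\ge1.0\times10^{10}\,\mathcal E(\tau_+)\,Q,\nonumber\\
Q&=0.0169\,s^2+2.04\times10^{-4}\,\ell^2 .
\end{align}
Applying the Cauchy-Schwarz inequality to $\tau_+=4300s^2+19(\ell-8.5s)^2$, we find
\begin{equation}
\tau_+\le\left(\frac{5673}{0.0169}+\frac{19}{2.04\times10^{-4}}\right)Q<4.3\times10^5\,Q .
\end{equation}
Thus $N\ge2.3\times10^4\,\tau_+\mathcal E(\tau_+)$. Since $\mathcal E(0.03)=0.882$ and $\mathcal E(3)=0.0106$, this exceeds 600 at $\tau_+=0.03$ and 730 at $\tau_+=3$. The function $\tau\mathcal E(\tau)$ is log-concave in $\ln\tau$, by the same theorem as above, so the count exceeds 600 throughout the interval. For every coupling ratio, CRESST excludes
\begin{equation}
0.03\le\tau_+\le3\qquad(0.4~\gev\le m_\chi\le10~\gev).
\label{eq:step3}
\end{equation}

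\textit{\textbf{Combined constraint.}} The regions excluded by Eqs.~\eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3} leave no gap. For $0.4~\gev\le m_\chi\le10~\gev$ and every $f_n/f_p$, an allowed model must have
\begin{equation}
\tau\le\tau_+<0.03 .
\end{equation}
The overburden of a surface detector is then nearly transparent, and there is no allowed region above its ceiling.

Below $0.4$~GeV we have not bounded the CRESST rate, and our result is $\tau<1.3$. The ceilings found in Ref.~\cite{KMS} arise from multiple scattering, at much larger optical depth. The low-mass window above those ceilings is therefore also excluded.

\section{Conclusions}
\label{sec:concl}

We showed that the cosmological drag on IVDM is that of a hydrogen-only model with the parameters of Eq.~\eqref{eq:image}. The correspondence is exact for $f_p=0$ and holds to 8\% in general. It turns the Lyman-$\alpha$ limit on proton scattering into Eq.~\eqref{eq:ellipse}, which covers all couplings and improves the neutron-only CMB limit by more than two orders of magnitude. Any stronger proton limit from small-scale structure can be transferred in the same way, without new simulations.

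None of the three windows of Ref.~\cite{KMS} survives, and for masses of $0.4$--$10$~GeV no other coupling ratio opens one. At each step a pair of targets removes the blind direction: hydrogen and helium in the early Universe, silicon and mercury in XQC, and oxygen and aluminum in CRESST.

These conclusions rest on several inputs. The cosmological limit assumes that $\chi$ is all of the DM and, apart from the direct use of Eq.~\eqref{eq:dual}, that additional drag cannot rescue an excluded model. Each constraint is applied at its own confidence level. For $m_\chi>1$~GeV we use XQC and assume that nuclear recoil energy is fully thermalized, which has been questioned~\cite{MF18}. Finally, the coherent scaling in Eq.~\eqref{eq:sigma} fails near geometric nuclear cross sections~\cite{Digman}. The bound $G<G_*$ does not use this scaling, but the limits on nucleon cross sections and the comparison between experiments do. The region allowed by Eq.~\eqref{eq:step1} has $\sigma_\Ox<7\times10^{-26}~\cm^2$ for $m_\chi\le1$~GeV, and approaches the geometric value of about $10^{-24}~\cm^2$ only at the top of our mass range. Extending the analysis to a subdominant DM component is a natural next step.

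\end{document}
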